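\documentclass[12pt,a4paper]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{{\rm N}}

\begin{document}

\title{APN functions of the form $g(\N(x))/x$ over finite fields of even characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small {\bf Abstract:}
Let $q=2^m$ and let $\N$ be the norm from $\F_{q^k}$ to $\F_q$. We determine all APN functions on $\F_{q^k}$ of the form $g(\N(x))/x$, where $g$ is an arbitrary map from $\F_q^*$ to $\F_q$, when $k\ge 7$, and when $k\in\{5,6\}$ and $q$ is large. Up to equivalence they are the inverse function and the Dobbertin function. In the same range, this proves Dobbertin's conjecture on APN power functions for all exponents congruent to $-2^i$ modulo $(q^k-1)/(q-1)$. We also decide, for every $q$ and $k$, whether the exponent $q^{k-1}+\cdots+q-1$ is APN, which settles a problem left open by Budaghyan, Calderini, Carlet, Davidova and Kaleyski.
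}
\end{quote}

\section{Introduction}\label{intro}

Let $n$ be a positive integer and let $\F_{2^n}$ be the field of order $2^n$. Functions from $\F_{2^n}$ to itself serve as S-boxes in block ciphers, where they have to withstand the differential attack of Biham and Shamir \cite{BS}. The quantity that governs this attack was isolated by Nyberg \cite{Nyberg}.

\begin{definition}\label{defn1}
The differential uniformity of a function $F$ on $\F_{2^n}$ is the largest number of solutions $x\in\F_{2^n}$ of
$$F(x+a)+F(x)=b,$$
taken over all $a\in\F_{2^n}^*$ and $b\in\F_{2^n}$. If this number is $2$, the least possible value, then $F$ is called almost perfect nonlinear (APN).
\end{definition}

Six infinite classes of APN power functions are known. The last one was found by Dobbertin \cite{Dobbertin}, who conjectured that there are no others up to equivalence (see \cite{Carlet}). The conjecture is open, and it has been confirmed only for particular kinds of exponents. Following the geometric approach of Janwa, McGuire and Wilson \cite{JMW}, Hernando and McGuire \cite{HM} proved that only the Gold and Kasami exponents are APN over infinitely many fields. Cheng and Hu \cite{CH} recently settled the exponents $2^t-1$. Carlet and Picek \cite{CP} showed that if $x^d$ is APN, then the multiplicative subgroup of order $\gcd(d-2^i,2^n-1)$ is a Sidon set for each $i$.

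Suppose that $n=mk$, and put $q=2^m$ and $\nu=(q^k-1)/(q-1)$. For $k\ge3$, the condition of Carlet and Picek excludes every $d\equiv 2^i\pmod{\nu}$. The congruence $d\equiv-2^i\pmod{\nu}$ is more delicate, since it holds for two of the six known classes. Indeed, the exponent
\begin{equation}\label{eq1-1}
d=q^{k-1}+q^{k-2}+\cdots+q-1=\nu-2
\end{equation}
is equivalent to that of the inverse function when $m=1$, and it is the Dobbertin exponent when $k=5$. Budaghyan, Calderini, Carlet, Davidova and Kaleyski \cite{BCCDK} studied \eqref{eq1-1} as a common generalization of these two classes and collected computational data on it, leaving open which pairs $(m,k)$ give APN functions. For $k=5$ the Walsh spectrum has since been determined by K\"olsch \cite{Kolsch}, and for $k=4$ the $c$-differential properties were studied by Tu, Zeng, Jiang and Tang \cite{TZJT}. Up to equivalence, all these power functions belong to the following much larger family.

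\begin{definition}\label{defn2}
Let $\N(x)=x^{\nu}$ be the norm from $\F_{q^k}$ to $\F_q$. For a map $g:\F_q^*\to\F_q$, the function $F_g$ on $\F_{q^k}$ is given by $F_g(0)=0$ and
$$F_g(x)=\frac{g(\N(x))}{x}\qquad (x\ne0).$$
\end{definition}

In this paper, we prove that $F_g$ is APN only if it is a multiple of the inverse function, of the square root of the Dobbertin function, or of the compositional inverse of the latter. This holds for all $q$ when $k\ge7$, and for all sufficiently large $q$ when $k=5$ or $6$. No assumption is made on $g$. Dobbertin's conjecture follows in this range for all $d\equiv-2^i\pmod\nu$, and the problem on the exponents \eqref{eq1-1} is solved for all $m$ and $k$.

We treat the norms of the unknowns as parameters. A similar device, with parameters on the unit circle, is used for $k=4$ in \cite{TZJT}. The APN property then becomes a question about points with prescribed norms on a plane cubic, which Weil's bound answers for $k\ge7$. For $k=5,6$ that bound is too weak. We choose the parameters so that the cubic is singular, and observe that the norm conditions become \emph{linear} conditions on the minimal polynomial of a point. For $k=5$ this leads to a functional equation for $g$, whose solutions single out the Dobbertin function.

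\section{Preliminaries}\label{pres}

Throughout, $q=2^m$, $n=mk$ and $Q=q^k$. The norm $\N$ maps $\F_Q^*$ onto $\F_q^*$, and each of its fibres has $\nu$ elements. Fractional exponents on $\F_q^*$ are read modulo $q-1$.

By a {\it flat} we mean a set of four distinct field elements with sum zero. A function $F$ fails to be APN exactly when $\sum_{i=1}^4F(x_i)=0$ for some flat $\{x_1,x_2,x_3,x_4\}$. If a subset $S$ of $\F_{2^e}$ contains no flat, then the sums of two distinct elements of $S$ are pairwise different, so that
\begin{equation}\label{eq2-1}
|S|(|S|-1)\le 2(2^e-1),\qquad\text{and hence}\qquad |S|<\sqrt{2^{e+1}}+1 .
\end{equation}
The APN property is preserved by multiplying by a nonzero constant, by squaring, and by passing to the compositional inverse of a permutation. Accordingly, $x^d$ and $x^{d'}$ are called {\it equivalent} if $d'\equiv2^id$ or $dd'\equiv 2^i\pmod{Q-1}$ for some $i$.

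\begin{lem}\label{lem1}{\rm\cite{Nyberg,Dobbertin}}
The inverse function $x^{Q-2}$ is APN if and only if $n$ is odd. If $k=5$, then the Dobbertin function $x^{\nu-2}$ is APN.
\end{lem}

The next lemma is Weil's bound for multiplicative character sums on a curve.

\begin{lem}\label{lem2}{\rm(see \cite[Chapter 9]{Rosen})}
Let $C$ be a smooth, projective, absolutely irreducible curve of genus $\gamma$ over $\F_Q$, so that $|\#C(\F_Q)-Q-1|\le2\gamma\sqrt Q$. Let $\xi$ be a character of $\F_Q^*$, and let $f\in\F_Q(C)^*$ have all its zeros and poles in a set $\Sigma\subseteq C(\F_Q)$. If there are exactly $r\ge1$ points of $\Sigma$ at which the order of $f$ is not divisible by the order of $\xi$, then
$$\Big|\sum_{P\in C(\F_Q)\setminus\Sigma}\xi(f(P))\Big|\le(2\gamma-2+r)\sqrt Q+|\Sigma|-r.$$
\end{lem}

We also need a standard form of the Chebotarev density theorem. For one parameter it is due to Cohen \cite{Cohen}.

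\begin{lem}\label{lem3}
Let $P_0,\dots,P_s\in\F_q[X]$ have degree at most $k$, with $\deg P_0=k$. Suppose that
$$\mathcal P=P_0+Y_1P_1+\cdots+Y_sP_s$$
is separable in $X$, and let $L$ be its splitting field over $\F_q(Y_1,\dots,Y_s)$. Assume that $\F_q$ is algebraically closed in $L$, and that the Galois group of $\mathcal P$ contains a $k$-cycle. If $q$ exceeds a bound depending only on $k$ and $s$, then some specialization of $Y_1,\dots,Y_s$ in $\F_q$ turns $\mathcal P$ into an irreducible polynomial of degree $k$.
\end{lem}
\begin{proof}
Consider the variety of tuples $(Y_1,\dots,Y_s,X_1,\dots,X_k)$ for which $\mathcal P$ has degree $k$ and distinct roots $X_1,\dots,X_k$. The field $L$ is the function field of one of its components, and this component is absolutely irreducible and stable under the Galois group. Twist it by a $k$-cycle $\sigma$ of that group. We obtain an absolutely irreducible variety over $\F_q$, of complexity bounded in terms of $k$ and $s$, whose rational points are the points of the component with $Y_j\in\F_q$ and $X_i^q=X_{\sigma(i)}$. Such a point exists for large $q$ by the Lang--Weil estimate \cite{LW}.
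\end{proof}

\section{The APN property of the functions $F_g$}

For $t_1,t_2,t_3,t_4\in\F_q^*$ we consider the homogeneous system
\begin{equation}\label{eq3-1}
x_1+x_2+x_3+x_4=0,\qquad \frac{t_1}{x_1}+\frac{t_2}{x_2}+\frac{t_3}{x_3}+\frac{t_4}{x_4}=0 .
\end{equation}
Whenever the letters $i,j,u,v$ occur together, they denote $1,2,3,4$ in some order. We begin with five propositions, the first of which links \eqref{eq3-1} to the APN property.

\begin{prop}\label{prop1}
Let $k\ge3$.

{\rm(1)} If $g$ takes the value $0$, then $F_g$ is not APN.

{\rm(2)} Let $\alpha_1,\dots,\alpha_4\in\F_q^*$ and $t_i=g(\alpha_i)\ne0$, and assume that some value occurs exactly once among $t_1,\dots,t_4$. If \eqref{eq3-1} has a solution in $(\F_Q^*)^4$ for which $\N(x_i)/\alpha_i$ does not depend on $i$, then $F_g$ is not APN.
\end{prop}
\begin{proof}
(1) The function $F_g$ vanishes on a set of $\nu$ elements. Since $\nu-1\ge q^2+q$, we have $\nu(\nu-1)>2\nu(q-1)=2(Q-1)$. By \eqref{eq2-1}, this set contains a flat.

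(2) The norm is surjective, so after multiplying the solution by a scalar we may assume that $\N(x_i)=\alpha_i$ for all $i$. Then $\sum x_i=\sum F_g(x_i)=0$. If $x_i=x_j$, then also $x_u=x_v$, whence $t_i=t_j$ and $t_u=t_v$, contrary to the assumption. Thus the $x_i$ form a flat.
\end{proof}

Suppose that $\{t_1,t_2,t_3,t_4\}$ is a flat in $\F_q^*$. In this case we put $\theta_i=t_i^{1/4}$ and
\begin{equation}\label{eq3-2}
\rho_{ij}=\rho_{ji}=\frac{\theta_i\theta_j}{\theta_i\theta_j+\theta_u\theta_v},\qquad
x_i(X)=\theta_i^2\prod_{j\ne i}(X+\rho_{ij}).
\end{equation}

\begin{prop}\label{prop2}
{\rm(1)} If $t_1+t_2+t_3+t_4\ne0$, then \eqref{eq3-1}, with denominators cleared, defines a smooth plane cubic. It contains the six points $P_{ij}$ given by $x_i=x_j=0$ and $x_u=x_v$, and the line $x_i=0$ cuts out the divisor $\sum_{j\ne i}P_{ij}$ on it.

{\rm(2)} If $\{t_1,t_2,t_3,t_4\}$ is a flat, then the $\rho_{ij}$ are six distinct elements of $\F_q$, and the polynomials $x_i(X)$ satisfy \eqref{eq3-1} identically. Their leading coefficients $x_i=\theta_i^2$ satisfy \eqref{eq3-1} as well.
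\end{prop}
\begin{proof}
Both parts are direct computations, which are carried out in Appendix A.
\end{proof}

In case (1) let $C$ be the cubic. In case (2) let $C$ be the projective line, and let $P_{ij}$ be the point $X=\rho_{ij}$. In either case $C$ is a smooth curve over $\F_q$, of genus $\gamma=1$ or $\gamma=0$ respectively, and
\begin{equation}\label{eq3-3}
{\rm div}(x_i/x_4)=\sum_{j\ne i}P_{ij}-\sum_{j\ne4}P_{4j}.
\end{equation}
Each point of $C(\F_Q)$ outside the set $\Sigma$ of the six points $P_{ij}$ gives a solution of \eqref{eq3-1} in $(\F_Q^*)^4$, up to a scalar.

\begin{prop}\label{prop3}
Let $k\ge3$ and let $g$ be nonconstant and nowhere zero. Then $F_g$ is not APN in each of the following cases:

{\rm(1)} $g$ takes some value $h$ times, where $h^3Q\ge36(q-1)^6$;

{\rm(2)} the image of $g$ contains a flat, and $Q\ge16(q-1)^6$;

{\rm(3)} $q=4$ and $k\ge7$.
\end{prop}
\begin{proof}
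Let $C$ be one of the curves above and let $A_1,A_2,A_3\subseteq\F_q^*$ be sets of size $h$. Denote by $M$ the number of points of $C(\F_Q)\setminus\Sigma$ with $\N(x_i/x_4)\in A_i$ for $i=1,2,3$. Fix a character $\omega$ of $\F_q^*$ of order $q-1$. Then $\xi=\omega\circ\N$ also has order $q-1$. For $e=(e_1,e_2,e_3)$ with $0\le e_i\le q-2$, put
$$f_e=\prod_{i=1}^3\Big(\frac{x_i}{x_4}\Big)^{e_i},\qquad S(e)=\sum_{P\in C(\F_Q)\setminus\Sigma}\xi(f_e(P)),\qquad \widehat{A_i}(e_i)=\sum_{a\in A_i}\omega(a)^{-e_i}.$$
The orthogonality relations give
\begin{equation}\label{eq3-4}
(q-1)^3M=\sum_e\widehat{A_1}(e_1)\widehat{A_2}(e_2)\widehat{A_3}(e_3)S(e).
\end{equation}
By \eqref{eq3-3}, the orders of $f_e$ at the six points of $\Sigma$ are
$$\pm(e_1+e_2),\qquad\pm(e_1+e_3),\qquad\pm(e_2+e_3).$$
Let $r(e)$ be the number of them which are not divisible by $q-1$. As $q-1$ is odd, the map $e\mapsto(e_1+e_2,e_1+e_3,e_2+e_3)$ permutes $(\mathbb Z/(q-1)\mathbb Z)^3$. Hence $r(e)>0$ for $e\ne0$, and Lemma \ref{lem2} yields
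\begin{equation}\label{eq3-5}
|S(e)|\le(2\gamma-2+r(e))\sqrt Q+6-r(e)\le(2\gamma+4)\sqrt Q\qquad(e\ne0).
\end{equation}
Moreover $S(0)\ge Q-5-2\gamma\sqrt Q$. By Parseval's identity and the Cauchy--Schwarz inequality, $\sum_{e_i}|\widehat{A_i}(e_i)|\le(q-1)\sqrt h$. Therefore
\begin{eqnarray*}
(q-1)^3M&\ge& h^3\big(Q-5-2\gamma\sqrt Q\big)-(2\gamma+4)\sqrt Q\,\big((q-1)^3h^{3/2}-h^3\big)\\
&>&h^{3/2}\sqrt Q\,\big(h^{3/2}\sqrt Q-(2\gamma+4)(q-1)^3\big),
\end{eqnarray*}
and we conclude that
\begin{equation}\label{eq3-6}
M>0\quad\text{whenever}\quad h^3Q\ge(2\gamma+4)^2(q-1)^6 .
\end{equation}

(1) Let $t$ be a value taken $h$ times, and choose $\alpha_4$ with $g(\alpha_4)\ne t$. Take $t_1=t_2=t_3=t$ and $t_4=g(\alpha_4)$, so that $\gamma=1$, and take $A_1=A_2=A_3=\{\alpha/\alpha_4: g(\alpha)=t\}$. By \eqref{eq3-6} we have $M>0$, and Proposition \ref{prop1} applies.

(2) Choose $\alpha_1,\dots,\alpha_4$ such that the $t_i=g(\alpha_i)$ form a flat, and take $A_i=\{\alpha_i/\alpha_4\}$. Then $\gamma=0$ and $h=1$, and we finish in the same way.

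(3) Choose $\alpha_1=\alpha_2=\alpha_3$ and $\alpha_4$ with $g(\alpha_1)\ne g(\alpha_4)$, and take $A_i=\{\alpha_i/\alpha_4\}$. Then $\gamma=1$ and $h=1$. The $27$ vectors of $(\mathbb Z/3\mathbb Z)^3$ have $54$ nonzero coordinates in total, so $\sum_er(e)=108$. From \eqref{eq3-4} and the first inequality of \eqref{eq3-5} we get
$$27M\ge Q-5-2\sqrt Q-108\sqrt Q-26\cdot6=Q-110\sqrt Q-161 .$$
This is positive because $\sqrt Q\ge128$, and Proposition \ref{prop1} applies again.
\end{proof}

The condition $Q\ge16(q-1)^6$ fails for $k=5,6$ when $q$ is large. The following proposition replaces it and is the main step of the paper.

\begin{prop}\label{prop4}
Let $k\in\{5,6\}$ and let $q$ be larger than a suitable absolute constant. Suppose that $\alpha_1,\dots,\alpha_4\in\F_q^*$ and that the elements $t_i=g(\alpha_i)$ form a flat in $\F_q^*$.

{\rm(1)} If $k=6$, then $F_g$ is not APN.

{\rm(2)} If $k=5$ and $F_g$ is APN, then
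\begin{equation}\label{eq3-7}
\sum_{i=1}^4\frac{\alpha_i}{t_i^2}=\sum_{i=1}^4\frac{t_i^3}{\alpha_i}=0 .
\end{equation}
\end{prop}
\begin{proof}
Use the notation \eqref{eq3-2} and put $\eta_i=(\alpha_i/\theta_i^{2k})^{1/2}\in\F_q^*$. Let $\mathcal L$ be the $\F_q$-linear space of all $P\in\F_q[X]$ satisfying
\begin{equation}\label{eq3-8}
\frac{P(\rho_{12})}{\eta_1\eta_2}=\frac{P(\rho_{34})}{\eta_3\eta_4},\qquad
\frac{P(\rho_{13})}{\eta_1\eta_3}=\frac{P(\rho_{24})}{\eta_2\eta_4},\qquad
\frac{P(\rho_{14})}{\eta_1\eta_4}=\frac{P(\rho_{23})}{\eta_2\eta_3}.
\end{equation}
If $a_1,a_2,a_3$ denote the three common values in \eqref{eq3-8}, then for each $i$
\begin{equation}\label{eq3-9}
\prod_{j\ne i}P(\rho_{ij})=a_1a_2a_3\,\eta_1\eta_2\eta_3\eta_4\cdot\eta_i^2 .
\end{equation}
Suppose that $P\in\mathcal L$ is monic and irreducible of degree $k$, and let $z\in\F_Q$ be a root of $P$. Then $\N(z+\rho)=P(\rho)\ne0$ for all $\rho\in\F_q$, and hence
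$$\N(x_i(z))=\theta_i^{2k}\prod_{j\ne i}P(\rho_{ij})=a_1a_2a_3\,\eta_1\eta_2\eta_3\eta_4\cdot\alpha_i .$$
By Propositions \ref{prop1} and \ref{prop2}, $F_g$ is not APN. Thus it suffices to find an irreducible polynomial of degree $k$ in $\mathcal L$.

Put
$$\Pi_1=(X+\rho_{12})(X+\rho_{34}),\quad \Pi_2=(X+\rho_{13})(X+\rho_{24}),\quad \Pi_3=(X+\rho_{14})(X+\rho_{23}).$$
For $l=1,2,3$, let $\ell_l$ be the polynomial of degree at most one which takes the value $\eta_i\eta_j$ at each of the two roots $\rho_{ij}$ of $\Pi_l$. Then $\ell_l$ is coprime to $\Pi_l$, and $\mathcal L$ contains
$$\Pi=\Pi_1\Pi_2\Pi_3,\qquad B_1=\ell_1\Pi_2\Pi_3,\qquad B_2=\ell_2\Pi_1\Pi_3,\qquad B_3=\ell_3\Pi_1\Pi_2 .$$
Note that $B_l$ is nonzero at the roots of $\Pi_l$ and vanishes at the other four roots of $\Pi$.

(1) Let $k=6$ and $\mathcal P=\Pi+Y_1B_1+Y_2B_2+Y_3B_3$. This polynomial is monic of degree six in $X$. It is irreducible, since it is linear in $Y_1,Y_2,Y_3$ and $\gcd(\Pi,B_1,B_2,B_3)=1$. As $\Pi$ has six distinct roots in $\F_q$, Hensel's lemma shows that $\mathcal P$ has six distinct roots in $\F_q[[Y_1,Y_2,Y_3]]$. Hence $\mathcal P$ is separable, and $\F_q$ is algebraically closed in its splitting field. Let $\Gamma$ be its Galois group, a transitive subgroup of $S_6$.

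Each element of $\F_q$ is a root of at most one of the $q$ quadratics $\Pi_1+c\ell_1$ with $c\in\F_q$, and $\Pi_1$ has two roots in $\F_q$. So one of these quadratics is irreducible. The corresponding specialization $\Pi_2\Pi_3(\Pi_1+c\ell_1)$ of $\mathcal P$ is squarefree, with one quadratic and four linear factors. By Dedekind's theorem, $\Gamma$ contains a transposition.

Regard the transpositions in $\Gamma$ as the edges of a graph on the six roots. Its connected components form a system of one, two or three blocks for $\Gamma$, and $\Gamma$ contains the full symmetric group of each block. Being transitive on at most three blocks, $\Gamma$ has an element that permutes the blocks cyclically. Multiplying this element by a suitable permutation of one block gives a $6$-cycle. Now Lemma \ref{lem3} provides an irreducible sextic in $\mathcal L$.

(2) Let $k=5$. We distinguish two cases.

Case (i): $\ell_1,\ell_2,\ell_3$ are scalar multiples of one monic polynomial $\ell$. Then $\ell\in\mathcal L$, and $\ell$ is nonzero at all six $\rho_{ij}$. By \eqref{eq3-9}, the vector with coordinates $\theta_i^2\prod_{j\ne i}\ell(\rho_{ij})$ is a nonzero multiple of the vector with coordinates
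$$\theta_i^2\eta_i^2=\frac{\alpha_i}{\theta_i^8}=\frac{\alpha_i}{t_i^2}.$$
The former vector is $(\theta_i^2)_i$ if $\ell=1$, and it is $(x_i(z))_i$ if $\ell=X+z$. By Proposition \ref{prop2} it satisfies \eqref{eq3-1}. So $x_i=\alpha_i/t_i^2$ is a solution of \eqref{eq3-1}, and this is \eqref{eq3-7}.

Case (ii): $\ell_1,\ell_2,\ell_3$ are not all proportional. Then they are not all constant, and by symmetry we may assume that $\ell_1$ has degree one, with root $z\in\F_q$. Thus $B_1$ has degree five and splits over $\F_q$. Its roots are simple, except that $z$ is a double root if it is also a root of $\Pi_2\Pi_3$.

We claim that $B=B_2+cB_3$ is coprime to $B_1$ for some $c\in\F_q^*$. For every $c\ne0$, the polynomial $B$ is nonzero at the four roots of $\Pi_2\Pi_3$. If $z$ is not one of these, then $\Pi(z)\ne0$. Since $\ell_2(z)$ and $\ell_3(z)$ are not both zero, $B(z)=0$ then holds for at most one $c$. This proves the claim.

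The quintic $\mathcal P=B_1+YB$ is therefore irreducible over $\F_q(Y)$, and it is separable because its degree is odd. Its Galois group is transitive of degree five, and so contains a $5$-cycle. Next we factor $\mathcal P$ over $\F_q[[Y]]$ by Hensel's lemma. If $B_1$ is squarefree, then $\mathcal P$ splits into linear factors. Otherwise it has three linear factors and one quadratic factor. The latter is an Eisenstein polynomial in $X+z$, since $\mathcal P(z)=YB(z)$ with $B(z)\ne0$. In both situations the splitting field of $\mathcal P$ embeds into a local field with residue field $\F_q$, and so $\F_q$ is algebraically closed in it. By Lemma \ref{lem3}, $\mathcal L$ contains an irreducible quintic. Hence Case (ii) cannot occur when $F_g$ is APN.
\end{proof}

The last proposition solves the functional equation that arises from \eqref{eq3-7}.

\begin{prop}\label{prop5}
Let $q\ge8$, and let $\varphi,\psi:\F_q^*\to\F_q$ satisfy $\varphi(t)\psi(t)=t$ for all $t$. If both $\varphi$ and $\psi$ sum to zero over every flat in $\F_q^*$, then $\varphi(t)$ is one of $c$, $ct$ and $ct^{1/2}$, for some $c\in\F_q^*$.
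\end{prop}
\begin{proof}
For $a\ne0$, the value $L_1(a)=\varphi(t)+\varphi(t+a)$ does not depend on the choice of $t\notin\{0,a\}$. Put $L_1(0)=0$. Given distinct nonzero $a$ and $b$, choose $t\notin\{0,a,b\}$. Then
$$L_1(a)+L_1(b)=\varphi(t+a)+\varphi(t+b)=L_1(a+b).$$
So $L_1$ is additive. For distinct nonzero $t,t'$ we have $\varphi(t)+\varphi(t')=L_1(t)+L_1(t')$, whence $\varphi=c_1+L_1$ for a constant $c_1$. Likewise $\psi=c_2+L_2$ with $L_2$ additive.

The function $(c_1+L_1(t))(c_2+L_2(t))+t$ has algebraic degree at most $2<m$, so its values on $\F_q$ sum to zero. It vanishes on $\F_q^*$, and therefore also at $0$. Thus
\begin{equation}\label{eq3-10}
(c_1+L_1(t))(c_2+L_2(t))=t\qquad(t\in\F_q).
\end{equation}
If $L_1=0$, then $\varphi$ is constant. If $L_2=0$, then $\varphi(t)=ct$. Suppose that neither is zero. Adding \eqref{eq3-10} at $0$, $t$, $t'$ and $t+t'$ gives $L_1(t)L_2(t')=L_1(t')L_2(t)$, so $L_2=\lambda L_1$ with $\lambda\in\F_q^*$. Now \eqref{eq3-10} says that $c_1c_2=0$ and
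$$\lambda L_1(t)^2+(\lambda c_1+c_2)L_1(t)=t .$$
It follows that $L_1$ is bijective and that $y\mapsto\lambda y^2+(\lambda c_1+c_2)y$ is injective on $\F_q$. This forces $c_2=\lambda c_1$. Hence $c_1=c_2=0$ and $\varphi(t)=(t/\lambda)^{1/2}$.
\end{proof}

We can now classify the APN functions of the family.

\begin{thm}\label{thm1}
There is an absolute constant $q_0$ with the following property. Let $k\ge7$, or let $k\in\{5,6\}$ and $q\ge q_0$. For a map $g:\F_q^*\to\F_q$, the function $F_g$ is APN on $\F_{q^k}$ if and only if one of the following holds for some $c\in\F_q^*$:

{\rm(1)} $n$ is odd and $g(\alpha)=c$;

{\rm(2)} $k=5$ and $g(\alpha)=c\alpha^{1/2}$;

{\rm(3)} $k=5$, $m$ is odd and $g(\alpha)=c\alpha^{1/3}$.
\end{thm}
\begin{proof}
If $g$ is a nonzero constant, then $F_g$ is a multiple of the inverse function, and Lemma \ref{lem1} shows that it is APN exactly when $n$ is odd. For $k=5$, the function $H(x)=\N(x)^{1/2}/x$ is APN, since its square is the Dobbertin function. If in addition $m$ is odd and $G(x)=\N(x)^{1/3}/x$, then $\N(G(x))=\N(x)^{2/3}$ and $H(G(x))=x$. So $G$ is the compositional inverse of $H$, and it is APN as well.

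It remains to assume that $F_g$ is APN with $g$ nonconstant, and to deduce (2) or (3). Necessarily $q\ge4$, and $g$ is nowhere zero by Proposition \ref{prop1}. Let $I$ be the image of $g$, and let $h$ be the largest size of a fibre of $g$.

Case (i): $k\ge7$. By Proposition \ref{prop3}(3) we have $q\ge8$. If $h\ge2$, then $h^3Q\ge64q^6$, which contradicts Proposition \ref{prop3}(1). If $h=1$, then $I=\F_q^*$ contains a flat. The inequality $Q\ge16(q-1)^6$ is clear for $q\ge16$, and it holds for $q=8$ because
$$8^7=2097152>1882384=16\cdot7^6 .$$
This contradicts Proposition \ref{prop3}(2).

Case (ii): $k=6$. By Proposition \ref{prop4}, the set $I$ contains no flat, and so $|I|<\sqrt{2q}+1$ by \eqref{eq2-1}. For large $q$ this gives $h\ge4$, which contradicts Proposition \ref{prop3}(1).

Case (iii): $k=5$. Proposition \ref{prop3}(1) gives $h^3<36q$, and so $h<4q^{1/3}$. Let $J$ be the union of all flats contained in $I$. Every $t\in J$ has exactly one preimage under $g$, because the first equation of \eqref{eq3-7} determines each $\alpha_i$ from the other three and the $t_i$. The set $I\setminus J$ contains no flat, so by \eqref{eq2-1}
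$$q-1\le|J|+4q^{1/3}\big(\sqrt{2q}+1\big).$$
For large $q$ we obtain $|I|\ge|J|>q/2+1$.

Take any $t\in I$ and any $t'\in I\setminus\{t\}$. Among the $q/2$ cosets of $\{0,t+t'\}$ in $\F_q$, fewer than $q/2-1$ contain an element outside $I$. So some coset other than $\{t,t'\}$ lies in $I$, and together with $\{t,t'\}$ it forms a flat. This shows that $J=I$. Consequently $g$ is a permutation of $\F_q^*$.

By \eqref{eq3-7}, the functions $\varphi(t)=g^{-1}(t)/t^2$ and $\psi(t)=t^3/g^{-1}(t)$ satisfy the hypotheses of Proposition \ref{prop5}. Hence $g^{-1}(t)$ is a constant multiple of $t^2$, $t^3$ or $t^{5/2}$. The first possibility is (2). In the second, $t^3$ permutes $\F_q^*$, so $m$ is odd and we obtain (3). In the third, $g(\alpha)=c\alpha^{2/5}$, and then $F_g(x)=cx$ for all $x\in\F_q$. Such a function sums to zero over every flat in $\F_q$, and it is not APN. The proof is complete.
\end{proof}

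In particular, in the range of Theorem \ref{thm1} every APN function of the family is a multiple of a power function. The known APN power functions, which according to Dobbertin's conjecture are the only ones up to equivalence, are recalled in Table \ref{tab1}.

\begin{table}[!htb]
\caption{The known APN power functions $x^d$ on $\F_{2^n}$ (see \cite{Carlet})}
\label{tab1}
\centering
\begin{tabular}{ccc}
\hline
Class & $d$ & Condition\\
\hline
Gold & $2^i+1$ & $\gcd(i,n)=1$\\
Kasami & $2^{2i}-2^i+1$ & $\gcd(i,n)=1$\\
Welch & $2^t+3$ & $n=2t+1$\\
Niho & $2^t+2^{t/2}-1$ & $n=2t+1$, $t$ even\\
 & $2^t+2^{(3t+1)/2}-1$ & $n=2t+1$, $t$ odd\\
Inverse & $2^n-2$ & $n$ odd\\
Dobbertin & $2^{4m}+2^{3m}+2^{2m}+2^m-1$ & $n=5m$\\
\hline
\end{tabular}
\end{table}

\begin{thm}\label{thm2}
Let $k\ge7$, or let $k\in\{5,6\}$ and $q\ge q_0$. If $d\equiv-2^i\pmod{\nu}$ for some $i$ and $x^d$ is APN on $\F_{q^k}$, then $x^d$ is equivalent to the inverse function or to the Dobbertin function.
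\end{thm}
\begin{proof}
Since $2^n\equiv1\pmod\nu$, we may multiply $d$ by a power of $2$ and assume that $d=j\nu-1$. Then $x^d=F_g(x)$ with $g(\alpha)=\alpha^j$. By Theorem \ref{thm1}, $x^d$ is the inverse function or one of the functions $H$ and $G$ in its proof. Both of these are equivalent to the Dobbertin function.
\end{proof}

For the exponents \eqref{eq1-1} no restriction on the parameters is needed.

\begin{thm}\label{thm3}
Let $q=2^m$ and $k\ge2$. The power function $x^{q^{k-1}+\cdots+q-1}$ is APN on $\F_{q^k}$ if and only if $k=5$, or $q=2$ and $k$ is odd, or $(q,k)=(4,2)$.
\end{thm}
\begin{proof}
The function is the square of $F_g$ with $g(\alpha)=\alpha^{1/2}$. The cases $q=2$ and $k=5$ are contained in Lemma \ref{lem1}. Let $q\ge4$ and $k\ne5$. Then $g$ is nonconstant, so Theorem \ref{thm1} excludes $k\ge7$. On $\F_q^*$ the function agrees with $x^{k-2}$. For $k=3,4,6$ it is therefore additive on $\F_q$, and it is not APN. For $k=2$ it is constant on $\F_q^*$, which contains a flat if $q\ge8$. Finally, $(q,k)=(4,2)$ gives the Gold function $x^3$ on $\F_{16}$.
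\end{proof}

\section{Concluding remarks}

We have classified the APN functions $g(\N(x))/x$ on $\F_{q^k}$ for $k\ge7$, and for $k=5,6$ with $q$ large. As consequences, Dobbertin's conjecture holds in this range for all exponents congruent to $-2^i$ modulo $(q^k-1)/(q-1)$, and the APN exponents of the form $q^{k-1}+\cdots+q-1$ are completely known. The conjecture itself remains open. Theorem \ref{thm1} does not cover $k\le4$, nor the finitely many fields with $k\in\{5,6\}$ and $q<q_0$, and we have not computed $q_0$. For $k=2$ the answer is different, since $\N(x)^2/x=x^{2q+1}$ is a Gold APN function when $m$ is even.

\section*{Appendix A: Proof of Proposition \ref{prop2}}
\begin{proof}
(1) The curve is defined in the plane $x_1+x_2+x_3+x_4=0$ by
$$t_1x_2x_3x_4+t_2x_1x_3x_4+t_3x_1x_2x_4+t_4x_1x_2x_3=0 .$$
On the line $x_i=0$ this equation becomes $t_ix_jx_ux_v=0$, which has the three distinct solutions $P_{ij}$, $P_{iu}$ and $P_{iv}$. A line that meets a cubic in three distinct points meets it transversally at smooth points. This gives the stated divisor, as well as smoothness at all points with a zero coordinate.

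At a singular point with nonzero coordinates, the gradient $(t_i/x_i^2)_i$ of $\sum t_i/x_i$ would be proportional to $(1,1,1,1)$. Then $\sum t_i$ would be a multiple of $\sum x_i^2=0$, contrary to the assumption. So the cubic is smooth.

(2) The $\theta_i$ are distinct and nonzero, and their sum is zero. Hence
$$\Delta_{ij}:=\theta_i\theta_j+\theta_u\theta_v=(\theta_i+\theta_u)(\theta_i+\theta_v)\ne0,$$
and $\rho_{ij}$ is a well-defined element of $\F_q^*$. Clearly $\Delta_{ij}=\Delta_{uv}$. We have
\begin{equation}\label{eqA-1}
\rho_{ij}+\rho_{uv}=1,\qquad \rho_{ij}+\rho_{iu}+\rho_{iv}=0 .
\tag{A.1}
\end{equation}
The first identity is immediate. For the second, multiplying the left side by $(\theta_i+\theta_j)(\theta_i+\theta_u)(\theta_i+\theta_v)$ gives
$$\theta_i\sum_{s\ne i}\theta_s(\theta_i+\theta_s)=\theta_i(\theta_i^2+\theta_i^2)=0 .$$
By \eqref{eqA-1}, the sum of any two of the six $\rho_{ij}$ is either $1$ or a third one of them. So they are distinct.

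The polynomials $x_i(X)$ and $x_j(X)$ vanish at $X=\rho_{ij}$, while \eqref{eqA-1} gives
\begin{eqnarray*}
x_u(\rho_{ij})&=&\theta_u^2(\rho_{ij}+\rho_{uv})(\rho_{ij}+\rho_{iu})(\rho_{ij}+\rho_{ju})\\
&=&\theta_u^2\rho_{iv}\rho_{jv}\;=\;\frac{\theta_i\theta_j\theta_u^2\theta_v^2}{\Delta_{iu}\Delta_{iv}} .
\end{eqnarray*}
The last expression is symmetric in $u$ and $v$, so $x_u(\rho_{ij})=x_v(\rho_{ij})$. Thus the polynomial $\sum_ix_i(X)$, of degree at most three, has six roots and is zero.

The first identity of \eqref{eqA-1} also shows that $x_i(X)x_i(X+1)=t_i\Pi(X)$, where $\Pi$ is the product of all six factors $X+\rho_{ij}$. Therefore
$$\sum_{i=1}^4\frac{t_i}{x_i(X)}=\frac1{\Pi(X)}\sum_{i=1}^4x_i(X+1)=0 .$$
Finally, for $x_i=\theta_i^2$ both sums in \eqref{eq3-1} equal $\sum\theta_i^2=0$.
\end{proof}

\end{document}
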